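\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\rmd}{\,\mathrm{d}}
\newtheorem{rema}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\def\eps{\varepsilon}
\def\E{{\mathbb{E}\,}}
\def\P{{\mathbb{P}}}
\def\cP{{\mathcal{P}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand\Cox{\hfill\rule{6pt}{6pt}\vskip 5mm}

\title{Forest fires on a half-line with ignition only at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the forest fire model on $\{1,2,\dots\}$ in which a vacant site $n$
becomes occupied at rate $\rho_n$, and a cluster burns at the moment it becomes
infinite. Van den Berg and T\'oth constructed such a process in 2001. They left
open whether it is unique, and whether it is a function of its recovery times.
We show that in general both answers are negative.

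Uniqueness has a phase transition. If $\rho_{n+1}/\rho_n\ge4$ for large $n$, the
process is determined by the Poisson clocks of the sites. If
$\limsup\rho_{n+1}/\rho_n$ is at most a universal constant $q_0>1$, as it is for
polynomial rates, then there are non-anticipating versions with different laws,
and a given distant site can be made to burn almost periodically. For very
slowly growing rates, the process of van den Berg and T\'oth is determined
neither by its recovery times nor by its clocks.

The same construction shows that, in Volkov's model with ignition at $0$, the
Dickman limit law can be destroyed by ignitions made at bounded intervals.
\end{abstract}

\section{Introduction and results}

A forest grows on the sites $1,2,3,\dots$. Each site is vacant or occupied, and
all are vacant at time $0$. Site $n$ carries a Poisson clock $\cP_n$ of rate
$\rho_n>0$ and becomes occupied when this clock rings; the clocks are
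independent. There is no lightning. Instead, a cluster of occupied sites burns
down as soon as it becomes infinite. We assume that $\rho_1\le\rho_2\le\dots$ and
\begin{equation}\label{adm}
 \sum_n e^{-\rho_n t}<\infty\quad\text{for all }t>0 .
\end{equation}
Without fires an infinite cluster would then appear immediately. So there is no
first fire, and the description needs to be made precise.

By a {\it solution} we mean a family of random, locally finite, unbounded sets
$S_n\subset(0,\infty)$, the burnout times of site $n$, such that almost surely
\begin{itemize}
\item[(S1)] $S_{n+1}\cap\cP_n=\emptyset$, and $S_n$ consists of those
$t\in S_{n+1}$ for which clock $n$ rings between $t$ and the preceding point of
$S_{n+1}\cup\{0\}$;
\item[(S2)] $\bigcup_n S_n$ is dense in $(0,\infty)$.
\end{itemize}
Site $n$ is occupied at time $t$ if its clock has rung in $(s,t]$, where $s$ is
the last point of $S_{n+1}\cup\{0\}$ not exceeding $t$. A solution is
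{\it causal} if, for every $t$, the clocks after time $t$ are independent of the
clocks and the burnouts up to time $t$.

This model is the infinite signal-recovery system of van den Berg and
T\'oth~\cite{BT}, who introduced it in connection with Aldous's question
\cite{Ald} about processes in which infinite clusters are destroyed at once.
They constructed a process with c\`adl\`ag paths, started from the empty
configuration, such that
\begin{itemize}
\item[(i)] the lengths of the vacant periods of all sites (the {\it recovery
times}) are independent, those of site $n$ being exponential with rate $\rho_n$;
\item[(ii)] a site $k$ that is occupied at time $t-$ is vacant at time $t$ if and
only if all sites $l>k$ are occupied at time $t-$.
\end{itemize}
They left open whether these properties determine the law of the process, and
whether their process is measurable with respect to its recovery times. As far
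as we know, neither question has been answered. The second is an endogeny
problem in the sense of~\cite{AB}. Its analogue for frozen percolation on the
binary tree was settled in~\cite{RST}, and it is raised for a forest fire on an
infinite tree in~\cite{Cra}. Finite systems with a source of fire at one end are
studied in \cite{BT,Vol,CMV}. In particular, Volkov~\cite{Vol} proved that for
constant rates the rescaled times between burnouts converge to a law given by
the Dickman function. We answer the first question in Theorems~\ref{t1}
and~\ref{t2}, and the second in Theorem~\ref{t3}.

\begin{lemma}\label{lem_sol}
Every causal solution has properties (i) and (ii).
\end{lemma}
{\sl Proof.} The processes that count the occupations of different sites have no
common jumps. The one for site $n$ has compensator $\rho_n$ times the time spent
vacant, and it increases to infinity. So (i) follows from Meyer's time-change
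theorem~\cite{Mey}.

If site $k$ burns at time $t$, then $t\in S_l$ for all $l\ge k$, so these sites
are occupied at $t-$. Conversely, suppose that all sites $l\ge k$ are occupied at
$t-$. For every $l\ge k$, the first point of $S_{l+1}$ in $[t,\infty)$ then
belongs to $S_k$. By (S2), $t\in S_k$. \Cox

Write $0=T_n(0)<T_n(1)<\dots$ for the points of $S_n\cup\{0\}$, and put
$\tau_n(i)=T_n(i)-T_n(i-1)$. We first recall the solution of~\cite{BT}. Suppose
that $S_{n+1}$ is a renewal process independent of $\cP_n$. Then $S_n$ is a
renewal process too. Conditioning on the first point of $S_{n+1}$ shows that
$\varphi_n(s)=\E e^{-s\tau_n}$ satisfies the recursion of \cite{BT,Vol},
\begin{equation}\label{rec}
 1-\varphi_n(s)=\frac{1-\varphi_{n+1}(s)}{1-\varphi_{n+1}(s+\rho_n)} .
\end{equation}
Start from $S_N=\cP_N$, for which
$1-\varphi_N(s)=\exp\{-\int_0^\infty e^{-st}(1-e^{-\rho_Nt})\rmd t/t\}$. Iterating
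(\ref{rec}) and letting $N\to\infty$ gives
\begin{equation}\label{spitz}
 1-\varphi_n(s)=\exp\Big\{-\int_0^\infty e^{-st}G_n(t)\,\frac{\rmd t}{t}\Big\},
 \qquad G_n(t)=\prod_{m\ge n}(1-e^{-\rho_mt}).
\end{equation}
Here $\varphi_n(0+)=1$ and $\varphi_n(\infty)=0$, so these are Laplace transforms
of laws on $(0,\infty)$, and they still satisfy (\ref{rec}). Kolmogorov's
extension theorem yields sets $S_n$ obeying (S1), such that each $S_n$ is a
renewal process independent of $\cP_1,\dots,\cP_{n-1}$. This independence implies
causality. Since $G_n\uparrow1$,
$$
 \E\sum_{i\ge1}e^{-T_n(i-1)}\big(1-e^{-\tau_n(i)}\big)^2
 =2-\frac{1-\varphi_n(2)}{1-\varphi_n(1)}\longrightarrow0 ,
$$
which gives (S2). We call this the {\it renewal solution}.

The {\it scale} of site $n$ is the number $\theta_n$ defined by
$\sum_{m\ge n}e^{-\rho_m\theta_n}=1$. It is roughly the time that the sites
$m\ge n$ need to become all occupied, and it decreases strictly to $0$. Set
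$$
 n(y)=\min\{n:\ \theta_n\le y\},\qquad \beta(y)=\rho_{n(y)}\,y .
$$
The proofs of the next two lemmas are deferred to Section~\ref{sec_aux}.

\begin{lemma}\label{lem_scale}
Let $0<\gamma\le1/2$, $n(y)\ge2$, $\rho_{n(y)-1}y\ge1$, and $\beta=\beta(y)$.
\begin{itemize}
\item[(a)] The probability that some site of scale at most $y$ does not ring in a
given interval of length $(1+\gamma)y$ is at most $e^{-\gamma\beta}$.
\item[(b)] If $0<y'\le x\le(1-\gamma)y$, the probability that all sites with scale
in $(y',y]$ ring in a given interval of length $x$ is at most
$\exp(1-e^{\gamma\beta}/2)$.
\end{itemize}
Moreover, for every $b$ there is $q>1$ such that, if
$\limsup\rho_{n+1}/\rho_n\le q$, then $\beta(y)\ge b$ and
$\rho_{n(y)-1}y\ge b/2$ for all small $y$.
\end{lemma}

\begin{lemma}\label{lem_ren}
In the setting of Lemma~\ref{lem_scale}, let $\beta$ exceed a suitable absolute
constant, and let $n=n(y)$. In the renewal solution, $\tau_n$ has a density,
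which is at most $6/y$ on $[y/2,\infty)$. For $t\ge y/2$, the expected number of
points of $S_n\cup\{0\}$ in $[0,t]$ is at most $6t/y$. For $t\ge(1-\gamma)y$,
$$
 \P(\tau_n\le t)\le
 \frac{t}{(1-\gamma)y}\,\exp\big\{\beta\exp(1-e^{\gamma\beta}/2)\big\}-1 .
$$
\end{lemma}

When $\beta$ is large, the sites of scale at most $y$ act as a timer set to $y$.
A fire arriving a little before that time is stopped, and resets a slightly
shorter timer. Hence fires at slowly decreasing intervals can keep the inner
sites from burning for as long as we wish, within a constant factor. Each
interval has to be produced by the same mechanism on a smaller scale. The
difficulty is that errors occur on infinitely many scales and must not
accumulate. The scheme below corrects them, in the general spirit of the
hierarchical constructions of G\'acs~\cite{Gac}.

Suppose for the moment that an observer of the clocks may start fires. A fire
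visits the sites in order of increasing scale, burns the occupied ones, and stops
at the first vacant one. A fire {\it started at scale} $y$ makes all sites of
scale at most $y$ vacant and proceeds from there. A fire {\it passes} $y$ if it
is not stopped at a site of scale at most $y$; all such sites are vacant after
it. A {\it hold} with target $x$ is a non-anticipating rule for starting fires,
at scales at most $x/3$. It can be launched at any stopping time, from any
configuration, and it terminates with its first fire that passes $x/3$.

Given a small $c>0$, put
$$
 \kappa=c/128,\qquad \delta=c^5,\qquad \eps=c^{19/5}.
$$
A hold with target $x$ and duration $\ell$ is {\it accurate} if, conditionally on
the past at its launch,
\begin{itemize}
\item[(H1)] $\E\ell^8\le(4x)^8$;
\item[(H2)] $\P(\ell>(1+\kappa)x)\le\delta$;
\item[(H3)] $\P(\ell<(1-\kappa)x)\le\eps$, provided that all sites of scale at
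most $x/3$ are vacant at the launch.
\end{itemize}
Say that $y$ is {\it $\zeta$-sharp} if the probabilities in (a) and (b) of
Lemma~\ref{lem_scale}, with $\gamma=\kappa$, are at most $\zeta$. The following
is the main step, and is also proved in Section~\ref{sec_aux}.

\begin{prop}\label{prop}
For every sufficiently small $c>0$ there are $c',\zeta>0$ and $C\ge1$, depending
only on $c$, with the following property. Suppose that all $y\in[c'w/3,w]$ are
$\zeta$-sharp, and that accurate holds are available for all targets in
$[c'w,cw]$. Then there is an accurate hold with target $w$, which is a succession
of these. From the end of any one of them, the conditional expected time until it
terminates is at most $Cw$.
\end{prop}

\begin{thm}\label{t1}
For every $\kappa>0$ there is $q>1$ such that, if
$\limsup\rho_{n+1}/\rho_n\le q$, then for each sufficiently large $n$ there is a
causal solution with
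\begin{equation}\label{per}
 \P\Big(\Big|\frac{\tau_n(i)}{3\theta_n}-1\Big|\le\kappa\Big)\ge1-\kappa
 \quad\text{for all }i\ge1 .
\end{equation}
Consequently there is a universal $q_0>1$ such that, whenever
$\limsup\rho_{n+1}/\rho_n\le q_0$, properties (i) and (ii) do not determine the
law of the process, even among causal solutions.
\end{thm}
{\sl Proof.} In the renewal solution the probability in (\ref{per}) is at most
$36\kappa$ for $\kappa\le1/2$, by Lemma~\ref{lem_ren} with $y=\theta_n$. So the
second statement follows from the first with $\kappa=1/40$ and
Lemma~\ref{lem_sol}, after decreasing $q$ if necessary.

For the first statement we may take $\kappa=c/128$, with $c$ so small that
Proposition~\ref{prop} applies and $\delta+\eps\le\kappa$. Choose $q$ by
Lemma~\ref{lem_scale} so that all small $y$ are $\zeta$-sharp. Let $n$ be so large
that this covers all $y\le w:=3\theta_n$.

Fix a cutoff $w_0<w$. For $x\le w_0$, define a hold by waiting for time $x$ and
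then starting a fire at scale $x/3$. This is trivially accurate. Applying
Proposition~\ref{prop} repeatedly, we obtain accurate holds for all targets up to
$w$. Run holds with target $w$ one after another, forever, and let $S_m$ be the
set of times of the fires that pass $\theta_m$. Then (\ref{per}) holds by (H2) and
(H3). Also (S1) holds for all sites of scale greater than $w_0/3$, because fires
occur at predictable times and are never started at such scales. It remains to
let $w_0\to0$.

Let $z\in(w_0,w)$ and $K=n(c'z/3)$. At any time, the running holds form a nested
chain, whose targets decrease by a factor between $c'$ and $c$ at each step. One
of these targets lies in $(c'z,z]$, and that hold ends with a point of $S_K$. Sum
the last bound of Proposition~\ref{prop} along the chain. For every stopping time
$\sigma$ we get
\begin{equation}\label{resid}
 \E\big[\min(S_K\cap(\sigma,\infty))-\sigma\ \big|\ \text{past at }\sigma\big]
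 \le 2Cz .
\end{equation}

Next we show that, for fixed $m$ and $T$,
\begin{equation}\label{apart}
 \lim_{h\to0}\ \limsup_{w_0\to0}\
 \P\big(\mathrm{dist}(\cP_m\cap[0,T],\,S_{m+1})<h\big)=0 .
\end{equation}
Each point of $S_{m+1}$ uses its own ring of clock $m+1$. Hence the probability
that clock $m$ rings, before time $T$, within $h$ after a point of $S_{m+1}$ is at
most $\rho_m\rho_{m+1}Th$.

For the opposite order, take $z$ so small that $K>m+1$. Let $V$ be the set of
times at which sites $m+1,\dots,K-1$ are all occupied. A maximal interval of $V$
begins at a stopping time and ends at the next point of $S_K$, which burns site
$m+1$. By (\ref{resid}), the expected length of $V\cap[0,T]$ is at most
$2Cz\rho_{m+1}T$. So clock $m$ rings in $V\cap[0,T]$ with probability at most
$2Cz\rho_m\rho_{m+1}T$. If it rings outside $V$, and a point of $S_{m+1}$ follows
within $h$, then one of the clocks $m+1,\dots,K-1$ rings in between. The
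probability of such a pair of rings tends to $0$ with $h$, uniformly in $w_0$.
Letting $z\to0$ proves (\ref{apart}).

Since $|S_m\cap[0,T]|\le|\cP_m\cap[0,T]|$ for small $w_0$, the family
$(\cP_m,S_m)_{m\ge1}$ is tight in the product of vague topologies. Take a
subsequential limit as $w_0\to0$. By (\ref{apart}), no point of $\cP_m$ collides
with a point of $S_{m+1}$ in the limit. Consecutive points of $S_m$ are separated
by a point of $\cP_m$, so they do not merge, and (S1) is preserved. By
(\ref{resid}), the limit satisfies
$$
 \P(S_K\cap[a,a+h]=\emptyset)\le2Cz/h\quad\text{for all }a,h>0 .
$$
Letting $z\to0$ gives (S2). Letting $h\to\infty$ shows that $S_K$ is unbounded,
and then so is every $S_m$ by (S1). The independence required for causality
passes to the limit for all $t$ outside a countable set, and then holds for all
$t$ by approximation from the right. Finally, the event in (\ref{per}) is closed,
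so (\ref{per}) holds in the limit. \Cox

Theorem~\ref{t1} applies to $\rho_n=n^a$ and to $\rho_n=q^n$ with $1<q\le q_0$.
Faster exponential growth leaves no freedom at all.

\begin{thm}\label{t2}
Suppose that $\rho_{n+1}\ge4\rho_n$ for all large $n$. Then every solution, causal
or not, is almost surely equal to one and the same function of the clocks. In
particular, every solution has the law of the renewal solution.
\end{thm}
{\sl Proof.} We use upper and lower bounds of the kind familiar from perfect
sampling~\cite{Hub}. For a solution, let $f_n(t)$ be the first point of $S_n$
after $t$. Let $u$ be the first ring of clock $n$ after $t$, and $v$ the last one
up to $t$, if there is one. Site $n$ is occupied at $t$ if and only if $v$ exists
and $f_{n+1}(v)>t$. In that case $f_n(t)=f_{n+1}(t)$, and otherwise
$f_n(t)=f_{n+1}(u)$.

Put $u_{n-1}=t$, let $u_m$ be the first ring of clock $m$ after $u_{m-1}$, and let
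$g_n(t)=\lim_m u_m$. Then $g_n(t)-t$ is independent of the clocks up to time $t$
and has mean $s_n=\sum_{m\ge n}1/\rho_m$. By the above,
$f_n(t)\le f_m(u_{m-1})\le f_m(g_n(t))$ for $m>n$. Hence $f_n(t)\le g_n(t)$, by
(S2).

Fix $N$ and set $(A_N,B_N)(t)=(t,g_N(t))$. For $n<N$ define
$$
 (A_n,B_n)(t)=\begin{cases}
 (A_{n+1},B_{n+1})(t)&\text{if $v$ exists and }A_{n+1}(v)>t,\\
 (A_{n+1},B_{n+1})(u)&\text{if there is no $v$, or }B_{n+1}(v)\le t,\\
 (t,g_n(t))&\text{otherwise.}
 \end{cases}
$$
These functions depend only on the clocks $m\ge n$. By induction,
$t\le A_n(t)\le f_n(t)\le B_n(t)$ for every solution. Also by induction, for
$s\le t$ the clocks up to time $t$ determine whether $A_n(s)\le t$ and whether
$B_n(s)\le t$. So they determine which of the three cases applies at $t$.

Let $a_n=\int_0^\infty e^{-t}\,\E[B_n(t)-A_n(t)]\rmd t$. The first case
contributes at most $a_{n+1}$. The time $u-t$ is exponential and independent of
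$(A_{n+1},B_{n+1})$, so the second contributes at most
$a_{n+1}\rho_n/(\rho_n-1)$. The third case has probability at most
$$
 \rho_n\int_0^t\P\big(A_{n+1}(v)\le t<B_{n+1}(v)\big)\rmd v
$$
and is independent of $g_n(t)-t$, so it contributes at most $\rho_ns_na_{n+1}$.
For large $n$ we have $\rho_n\ge3$ and $\rho_ns_n\le4/3$. Therefore
$$
 a_n\le\Big(1+\frac32+\frac43\Big)a_{n+1}=\frac{23}{6}\,a_{n+1},
 \qquad a_N=s_N=O(4^{-N}).
$$
For fixed large $n$, it follows that $a_n$ decays geometrically in $N$. Almost
surely, then, $B_n(t)-A_n(t)\to0$ as $N\to\infty$ for almost every $t$. Thus the
clocks determine the right-continuous function $f_n$, and hence its range $S_n$.
The sets with smaller index are determined by (S1). \Cox

Non-uniqueness does not by itself prevent the renewal solution from being a
function of the clocks. For slowly growing rates we can exclude that too.

\begin{thm}\label{t3}
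Let $\rho_n=\log^a(n+1)$ with $1<a\le4/3$. The renewal solution is measurable
neither with respect to its recovery times nor with respect to the clocks.
\end{thm}
{\sl Proof.} We show that on small scales the fires follow a deterministic rule,
in which short intervals are merged with their neighbours. This resembles the
hierarchical coalescence processes of~\cite{FMRT}.

For $n=n(y)$ we have $ne^{-\rho_{2n}y}\le1$. For small $y$ this gives
$\beta(y)\ge\frac12\log n$ and $y\ge\frac12(\log n)^{-1/3}$. Hence
$\beta(y)\ge y^{-3}/16$. Put
$$
 z_j=j^{-2/3},\qquad\gamma_j=j^{-7/4},\qquad m_j=n(z_j),
$$
so that $\gamma_j\beta(z_j)\ge j^{1/4}/16$. For large $j$ we also have
$z_{j+1}\le(1-\gamma_j)z_j$.

Consider the gaps between consecutive points of $S_{m_{j+1}}\cup\{0\}$. Their
lengths are i.i.d.\ and independent of the clocks of the sites in
$I_j=[m_j,m_{j+1})$. Call a gap {\it short} if its length is at most $z_j$, and
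{\it long} otherwise. Call it {\it bad} if one of the following occurs:
\begin{itemize}
\item its length lies in $[(1-\gamma_j)z_j,(1+\gamma_j)z_j]$;
\item it is short, and so is the next gap;
\item its length exceeds $(1+\gamma_j)z_j$, but some site of $I_j$ does not ring
in it;
\item its length is less than $(1-\gamma_j)z_j$, but every site of $I_j$ rings in
it.
\end{itemize}
By Lemma~\ref{lem_ren} with $y=z_{j+1}$ and $\gamma=\gamma_j$, the first event has
probability $O(\gamma_j)$. The same lemma shows that a gap is short with
probability $O(1/j)$, so the second event has probability $O(j^{-2})$. By
Lemma~\ref{lem_scale}, the probabilities of the last two decay faster than any
power of $j$. The expected number of gaps starting in $[0,1]$ is $O(j^{2/3})$. By
Wald's identity, the expected number of bad ones among them is $O(j^{-13/12})$,
which is summable.

Suppose that none of these gaps is bad. The fire at the end of a long gap finds
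all of $I_j$ occupied and burns it. A short gap either starts at $0$ or follows a
long one, so $I_j$ is vacant at its beginning, and the fire at its end is stopped
within $I_j$. Thus, on $[0,1]$, we have $S_{m_j}=\Phi_j(S_{m_{j+1}})$, where
$\Phi_j$ deletes the right endpoints of all short gaps.

Choose $J$ so large that, with probability at least $0.99$, this identity holds
for all $j\ge J$. We may also assume that the median $b$ of $\tau_{m_J}$ is less
than $1$. The event $E=\{T_{m_J}(1)\le b\}$ has probability $1/2$. For $N>J$, let
$E_N$ be the event that $\Phi_J\circ\dots\circ\Phi_{N-1}(S_{m_N})$ has a point in
$(0,b]$. Then $\P(E\triangle E_N)\le0.01$ for all $N$.

The event $E_N$ is independent of the clocks of the sites $m<m_N$. It is also
independent of their recovery times. Indeed, the proof of (i) applies
conditionally on $S_{m_N}$, so the conditional law of these times does not depend
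on $S_{m_N}$. Suppose that $E$ were measurable with respect to all clocks, or all
recovery times. Then for some $N$ there would be an event $F$, independent of
$E_N$, with $\P(E\triangle F)\le0.01$. This would give
$0.48\le\P(F\cap E_N)\le0.51^2$, which is false. \Cox

\begin{rema}
These results do not cover all rates. We do not know whether there is a single
critical value of $q$ for $\rho_n=q^n$. We do not know whether Theorem~\ref{t3}
extends to polynomial rates, or whether the solution in Theorem~\ref{t2} is also a
function of its recovery times. Nor do our methods address the existence of the
analogous process with constant rates on $\Z^d$, which fails for $d=2$
by~\cite{KMS} and is open for $d\ge3$.
\end{rema}

\section{Generalizations}

The proof of Proposition~\ref{prop} uses nothing about the sites except their
order and the sharpness of the scales. It therefore applies equally to the model
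of~\cite{Vol}. There the sites $1,2,\dots$ all have rate $1$, and each ignition at
$0$ burns the occupied cluster of site $1$, if there is one. When the ignitions
form a Poisson process of rate $1$, it is shown in~\cite{Vol} that
$\P(\tau_n>x\log n)$ converges to the Dickman function of $x$. One might expect
the precise ignition times to be forgotten at distant sites, as long as they are
frequent. This is false for times chosen with knowledge of the past.

\begin{thm}\label{t4}
For every $\kappa>0$ there is $D<\infty$ with the following property. For each
sufficiently large $n$ there is a non-anticipating rule for ignitions at $0$, with
consecutive ignitions at most $D$ apart, under which
$$
 \P\Big(\Big|\frac{\tau_n(i)}{3\log n}-1\Big|\le\kappa\Big)\ge1-\kappa
 \quad\text{for all }i\ge1 .
$$
\end{thm}
{\sl Proof.} Take $\kappa=c/128$ as in the proof of Theorem~\ref{t1}, and give site
$m$ the scale $\log m$. Fires again travel in the direction of increasing scale.
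With $\gamma=\kappa$, the probabilities in (a) and (b) of Lemma~\ref{lem_scale} are
now at most $e^{-\kappa y}$ and $\exp(2-e^{\kappa y})$. So all $y\ge c'D/3$ are
$\zeta$-sharp if $D$ is large.

For $x\in[c'D,D]$, define a hold by igniting after times $x,2x,3x,\dots$ until a
fire passes $x/3$. Each ignition succeeds with conditional probability at least
$1-e^{-2x/3}$. Hence this hold is accurate if $D$ is large.
Proposition~\ref{prop} now yields accurate holds for all targets greater than $D$,
all composed of these basic ones. Run holds with target $3\log n$ one after
another, and apply (H2) and (H3). \Cox

\section{Proofs of the auxiliary results}\label{sec_aux}

{\sl Proof of Lemma~\ref{lem_scale}.} Let $n=n(y)$. Since
$\theta_n\le y<\theta_{n-1}$ and $\rho_{n-1}y\ge1$, the sum
$\sum_{m\ge n}e^{-\rho_my}$ lies in $[1/2,1]$. The rates are non-decreasing, so
\begin{equation}\label{sums}
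 \sum_{m\ge n}e^{-\rho_m(1+\gamma)y}\le e^{-\gamma\beta},\qquad
 \sum_{m\ge n}e^{-\rho_mx}\ge\tfrac12e^{\gamma\beta}
 \quad\text{for }x\le(1-\gamma)y .
\end{equation}
The first inequality gives (a). The sites of scale at most $y'\le x$ contribute at
most $1$ to the second sum. Together with $1-p\le e^{-p}$, this gives (b).

For the last statement, take an integer $J\ge e^{2b}$ and $q>1$ with $q^J<2$. For
large $n$ we have $\rho_{n+J}\le2\rho_n$ and $\rho_{n-1}\ge\rho_n/2$. Hence
$Je^{-2\beta}\le1$, and both claims follow. \Cox

{\sl Proof of Lemma~\ref{lem_ren}.} Let $U$ be the renewal measure of $S_n$,
including the atom at $0$, and let $\nu(\rmd t)=G_n(t)\rmd t/t$. By (\ref{spitz}),
$U=\sum_{k\ge0}\nu^{*k}/k!$. Hence $U[0,t]\le e^{\nu(0,t]}$. Differentiating the
Laplace transform of $U$ shows that on $(0,\infty)$ it has the density
$$
 \frac1t\int_{[0,t]}G_n(t-x)\,U(\rmd x)\le\frac{U[0,t]}{t}.
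$$
The law of $\tau_n$ is dominated by the restriction of $U$ to $(0,\infty)$.

For $x\le(1-\gamma)y$, (\ref{sums}) gives
$G_n(x)\le\rho_nx\exp(1-e^{\gamma\beta}/2)$. Using $G_n\le1$ elsewhere,
$$
 \nu(0,t]\le\beta\exp(1-e^{\gamma\beta}/2)+\log\frac{t}{(1-\gamma)y}
 \quad\text{for }t\ge(1-\gamma)y .
$$
This proves the last claim. With $\gamma=1/2$ and $\beta$ large it gives
$U[0,t]\le2et/y\le6t/y$, which proves the others. \Cox

{\sl Proof of Proposition~\ref{prop}.} Put
$$
 M=2+\Big\lceil\frac{32}{c}\log\frac{2}{c^2}\Big\rceil,\qquad
 c'=\frac{c^3}{2\cdot4^{M}},\qquad \zeta=\frac{\delta}{12(M+1)},\qquad
 x_*=\frac{c^2w}{2}.
$$
Since $M=O(c^{-1}\log(1/c))$, every sufficiently small $c\le1/200$ satisfies
\begin{equation}\label{consts}
\begin{gathered}
 (M+1)(400c)^8\le\delta/3,\qquad M^2(\delta+\eps)^2\le\delta/3,\\
 (M+1)\delta\le\eps,\qquad 8c(M+1)^{1/8}\le1,\qquad\delta\le2^{-8}.
\end{gathered}
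\end{equation}

The new hold consists of successive {\it attempts}, and terminates as soon as a
fire passes $w/3$. Measure time from the beginning of an attempt. The attempt
first runs holds with targets $x_1,x_2,\dots$, which we call {\it rungs}. Let
$\ell_j$ be the duration of rung $j$, and set
$$
 t_j=\ell_1+\dots+\ell_j,\qquad R_j=w-t_j,\qquad t_0=0 .
$$
By {\it fire $j$} we mean the last fire of rung $j$, at time $t_j$. A rung $j\ge2$
is {\it regular} if $|\ell_j-x_j|\le\kappa x_j$, and {\it late} if
$\ell_j>(1+\kappa)x_j$. The targets are given by $x_1=cw$ and
$$
 x_{j+1}=\min\{(1-2\kappa)y_j,\ cR_j\},\qquad
 y_j=\begin{cases}(1-2\kappa)x_j&\text{if $j\ge2$ and rung $j$ is regular},\\
 x_j/3&\text{otherwise}.\end{cases}
$$
The last rung is the first one, $I$ say, with $R_I\le x_*$ or $I=M$. It is
followed by a {\it closing} hold with target $x_*$, which ends the attempt.

Since $x_{j+1}\ge\min\{x_j/4,cx_*\}$, all targets lie in $[c'w,cw]$. The fires of
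rung $j$ other than the last affect only sites of scale at most $x_j/3$, and
fire $j$ leaves all of those vacant. Since $x_{j+1}\le x_j$, (H3) applies to every
rung after the first.

Call the attempt {\it good} if the following hold for the holds it actually runs.
\begin{itemize}
\item[(G1)] Each lasts at most $1/(100c)$ times its target.
\item[(G2)] At most one rung $j\ge2$ fails to be regular.
\item[(G3)] For $j\ge0$, every site of scale at most $w/3$ rings in
$(t_j,t_j+0.4w)$.
\item[(G4)] If $R_j\ge x_*/2$, every site of scale at most $R_j/10$ rings in
$(t_j,t_j+R_j/8)$.
\item[(G5)] For $j\ge2$, every site of scale at most $(1-2\kappa)x_j$ rings in
$(t_{j-1},t_{j-1}+(1-\kappa)x_j)$.
\item[(G6)] For $j\ge2$, some site with scale in $(x_j/3,y_{j-1}]$ does not ring
in $(t_{j-1},t_{j-1}+(1+\kappa)x_j]$. Some site with scale in $(x_1/3,w/3]$ does
not ring in $(0,w/100]$.
\end{itemize}
By (H1), Markov's inequality and (\ref{consts}), (G1) fails with probability at
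most $\delta/3$. By (H2), (H3) and (\ref{consts}), the same is true of (G2).
Conditions (G3)--(G6) comprise at most $4(M+1)$ events. Each concerns an interval
that begins at a stopping time, with parameters known at that time. Note that
$(1+\kappa)(1-2\kappa)\le1-\kappa$. By sharpness and the strong Markov property,
each of these events fails with probability at most $\zeta$. So, whatever the
initial configuration,
\begin{equation}\label{good}
 \P(\text{the attempt is good})\ge1-\delta .
\end{equation}

We claim that a good attempt terminates the hold by time $(1+\kappa)w$. By (G1),
$t_1\le w/100$ and $R_j\ge0.99R_{j-1}$. In particular $R_j\ge0.99x_*$ for every
rung, so (G4) always applies and $t_j<w$. In proving the claim we may therefore
assume that no rung terminates the hold.

{\it Step 1: $R_I\le x_*$.} Let $v_j=x_{j+1}/R_j$, so that $v_0=c$ and $v_j\le c$.
We always have $v_j\ge v_{j-1}/4$. If rung $j$ is regular, then
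$R_j\le(1-v_{j-1}/2)R_{j-1}$, and so
$$
 v_j\ge\min\Big\{c,\ \frac{1-4\kappa}{1-v_{j-1}/2}\,v_{j-1}\Big\}\ge v_{j-1}
 \quad\text{whenever }v_{j-1}\ge8\kappa=c/16 .
$$
By (G2), at most two rungs, counting the first, are not regular. Hence
$v_j\ge c/16$ throughout, and each regular rung multiplies the remaining time by
at most $1-c/32$. After $M$ rungs it would be at most
$we^{-(M-2)c/32}\le x_*$.

{\it Step 2: fire $j$ passes $y_j$.} If $y_j=x_j/3$, this holds by the definition
of a hold. If rung $j$ is regular, the sites with scale in $(x_j/3,y_j]$ ring
during it by (G5), and are not touched before its last fire. So that fire finds
them occupied.

{\it Step 3: if $j\ge2$ and rung $j$ is not late, then fire $j$ is stopped at a
site of scale at most $y_{j-1}\le R_j/100$.} The site given by (G6) is vacant at
time $t_{j-1}$ by Step~2, and stays vacant up to $t_j$. Moreover
$y_{j-1}\le x_{j-1}\le cR_{j-2}\le R_j/100$.

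{\it Step 4: if $t_j>w/2$, then fire $j$ is stopped at a site of scale at most
$R_j/10$.} Such a rung has $j\ge2$, and by Step~3 we may assume that it is late.
Its fire is stopped at a vacant site of some scale $\theta\le w/3$. Suppose that
$\theta>R_j/10$. Let $i<j$ be the last rung whose fire passed this site, with
$i=0$ if there is none. The site has not rung in $(t_i,t_j)$. Since
$t_1\le w/100$, (G3) excludes $i\le1$. So $i\ge2$, and rung $i$ is regular by
(G2). Step~3 gives $\theta\le R_i/100$. Consequently $R_j<R_i/10$ and
$t_j-t_i>R_i/8$, which contradicts (G4).

{\it Step 5: at time $t_I$, every site with scale $\theta\in(x_*/3,w/3]$ is
occupied.} By Step~1, $t_I\ge w-x_*$. Let $i$ be the last rung whose fire passed
the site, or $0$ if there is none. If $t_i\le w/2$, the site rings in
$(t_i,0.9w)$ by (G3). Otherwise $\theta\le R_i/10$ by Step~4, so $R_i>3x_*$. By
(G4), the site then rings after $t_i$ and before $w-7R_i/8<w-x_*$.

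The closing hold does not touch these sites until its last fire. That fire passes
$x_*/3$, and hence, by Step~5, also $w/3$. By (G1) it occurs by time
$w+cw/200\le(1+\kappa)w$. This proves the claim, and (H2) follows from
(\ref{good}).

For (H3), suppose that all sites of scale at most $w/3$ are initially vacant. With
probability at least $1-(M+1)\delta\ge1-\eps$, the first attempt is good and has
no late rung. On this event, fire $1$ does not pass $w/3$, by (G6) and
$t_1\le w/100$. The argument of Step~3, applied successively, shows that no later
rung does so either. The hold therefore lasts at least
$t_I\ge w-x_*\ge(1-\kappa)w$.

For (H1), observe that any attempt, good or not, lasts at most $w$ plus the
durations of its last rung and its closing hold. Bound each of these by the
longest of its at most $M+1$ holds. By (H1) for those holds and (\ref{consts}),
the conditional $L^8$ norm of the duration of an attempt is at most
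$$
 w+2(M+1)^{1/8}\cdot4cw\le2w .
$$
By (\ref{good}) and the claim, attempt number $k+1$ is needed with probability at
most $\delta^k\le2^{-8k}$. Minkowski's inequality bounds the $L^8$ norm of the
total duration by $2w\sum_{k\ge0}2^{-k}=4w$.

Finally, after the end of any constituent hold, the rest of the current attempt
has expected duration at most $4cw(M+1)$. The subsequent attempts form a new hold
with target $w$, of expected duration at most $4w$. So we may take
$C=4c(M+1)+4$. \Cox

\end{document}
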